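# Painlevé property of two-degree-of-freedom Hamiltonians with complex potentials

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine all Hamiltonians $H=(p_1^2+p_2^2)/2+V(q_1,q_2)$ for which some powers of the coordinates are single valued, when $V$ is a complex rational function with no pole along an isotropic line. There are thirteen families. They contain the seven Hénon-Heiles cases of Conte, Musette and Verhoeven, three of which turn out not to be complete. Six of the families live naturally on the Minkowski plane. One of these is a three-parameter potential of degree eight, for which we give a quartic first integral and a Lax pair.

## 1. Introduction

Consider the Hamiltonian
$$H=\tfrac12(p_1^2+p_2^2)+V(q_1,q_2),$$
with complex variables and coefficients. We say that it has the *Painlevé property* (PP) if, in some Cartesian frame, there are positive integers $n_1,n_2$ such that $q_1^{n_1},q_2^{n_2}$ are unchanged whenever a solution is continued along a loop of the time plane.

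Conte, Musette and Verhoeven [6] proved the PP for seven potentials, the Hénon-Heiles cases. They stated that the Painlevé test selects no others, and that no term can be added to any of them. Sottocornola later found separating variables for two generic quartic systems [15, 16]. Outside this list, Semmel and van Straten [14] showed that a complex cubic system linearizes on abelian surfaces.

These results concern potentials given in advance. Here $V$ is unknown, and neither its degree, its symmetry nor its reality is prescribed. We assume only that $V$ is rational, with no pole along a line $q_1\pm iq_2=\text{const}$. This covers all polynomials and all Laurent polynomials in $q_1,q_2$.

The main tool is Painlevé's small parameter method, applied to the Newton polygon of $V$ in light-cone coordinates. Scalings of these coordinates were used for Liouville integrability by Combot, Maciejewski and Przybylska [5].

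Section 2 states the classification. Sections 3 to 5 prove necessity, dealing in turn with the poles, the leading part and the lower order terms. Sections 6 and 7, which do not depend on that proof, establish sufficiency.

There are two results:

1. a necessary and sufficient condition for the PP, in the form of an explicit list;
2. the integration of an octic family on that list, which we have not found in the literature.

## 2. The thirteen families

Put $W=-V$. In Cartesian coordinates $x,y$ and light-cone coordinates $u,v=(x\pm iy)/\sqrt2$, the equations are
$$x''=W_x,\quad y''=W_y,\qquad\text{or}\qquad u''=W_v,\quad v''=W_u,$$
with energy $E=u'v'-W$. Potentials are *equivalent* if they differ by a complex similarity of the plane, a nonzero factor and an additive constant. In particular, $u$ and $v$ may be rescaled independently, translated or exchanged.

**Theorem.** *A rational potential with no pole along an isotropic line has the PP if and only if it is equivalent to one of the following. One can always take $n_1=n_2=2$.*

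The first seven families are written in Cartesian coordinates.

- **(D)** $W=f_1(x)+f_2(y)$, where each $f_j(s)$ is a polynomial of degree $\le4$ or a combination of $s^{-2},s^2,s^4,s^6$.
- **(E)** $W=c_3\rho(\rho^2+2Q)+c_2(\rho^2+Q)+c_1\rho+\alpha x^{-2}+\beta y^{-2}$, where $\rho=x^2+y^2$, $Q=a(x^2-y^2)+bxy$, and either $b=0$ or $\alpha=\beta=0$.
- **(P)** $W=c_4(16x^4+12x^2y^2+y^4)+c_3(2x^3+xy^2)+c_2(4x^2+y^2)+c_1x+\beta y^{-2}$.
- **(C)** $W=f(x+y)+f(x-y)+\alpha x^{-2}+\beta y^{-2}$, where $f$ is a polynomial of degree $\le4$, and $\alpha=0$ unless $f$ is even.
- **(KK)** $W=16x^3+3xy^2+\gamma x+\beta y^{-2}$.
- **(1:6:8)** $W=8x^4+6x^2y^2+y^4+\omega(4x^2+y^2)+\gamma x+\alpha x^{-2}+\beta y^{-2}$, with $\alpha\gamma=0$.
- **(1:12:16)** $W=16x^4+12x^2y^2+y^4+\omega(4x^2+y^2)+\alpha x^{-2}+\beta y^{-2}$.

The other six have real forms on the Minkowski plane.

- **(T)** $W=vf(u)+g(u)$ with polynomials $f,g$. Either $\deg f\le3$, or $f$ is an odd quintic and $g$ is even. If $\deg f$ is $3$ or $5$, one also requires
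$$\operatorname*{Res}_{u=\infty}\ g(u)\Big(k+2\int_0^uf\Big)^{-3/2}du=0\quad\text{for all }k.\tag{1}$$
- **(S)** $W=\dfrac{F(u+\sqrt v)-F(u-\sqrt v)}{2\sqrt v}$, with $F$ a polynomial of degree $5$ or $6$.
- **(F-VI)** $W=\tfrac12(v+\tfrac92u^2)^2-6u^4+au^3+\tfrac12a^2u^2+bu$.
- **(mKdV5)** $W=\tfrac12(v+\tfrac53u^3+au)^2-u^6-au^4+bu^2+cu$.
- **(DGR)** $W=2x^3+xy^2+cy^3+\gamma x$, with $27c^2=-1$.
- **(O)** With $w=v-\tfrac23u^3$,
$$W=u^2(w+u^3)(w+2u^3)+a(w^2+8u^3w+8u^6)+b(uw+2u^4)+cu^2 .$$

*Remark.* The cases 1:2:1, KdV5 and SK of [6] are proper subfamilies of (E), (P) and (C), so they are not complete. The case 1:6:1 is (C) with $f$ even. The restriction $\alpha=0$ imposed in [6] on 1:6:8 can be relaxed to $\alpha\gamma=0$.

The first seven families are known to be Liouville integrable [9, 10]. Family (S) is of Stäckel type, and (F-VI) and (mKdV5) give fourth order equations classified by Cosgrove [7, 8]. The cubic (DGR) is named after Dorizzi, Grammaticos and Ramani, as in [14]; see also [9].

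## 3. Monodromy and confluences

Throughout Sections 3 to 5, $W$ has the PP in the frame $q_1,q_2$. Let $G$ be the group of sign changes of $q_1,q_2$ which preserve $W$.

**Lemma 1.** *Continuation along a loop acts on a solution, and on all nearby solutions, by one element of $G$.*

*Proof.* By holomorphic dependence on the initial data, it acts as $q_j\mapsto\zeta_jq_j$ with fixed roots of unity. Conservation of energy gives $H(\zeta q,\zeta p)\equiv H(q,p)$. Hence $\zeta_j^2=1$ and $W$ is invariant. ∎

Call a potential *two-valued* if every solution continued twice along a loop returns to itself. By Lemma 1, $W$ is two-valued. This property is invariant under equivalence. By continuous dependence along a fixed loop, it also passes to limits of potentials.

For weights $m,n>0$, define the *leading part* $T$, of weight $h$, by the confluence
$$T=\lim_{\varepsilon\to0}\varepsilon^hW(\varepsilon^{-m}u,\varepsilon^{-n}v).\tag{2}$$
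It is two-valued. If $m=n$ or $G\subset\{\pm I\}$, the scaling commutes with $G$, so the monodromies of $T$ also lie in $G$.

**Lemma 2.** *Let $W_\varepsilon\to T$ and $0\ne\delta(\varepsilon)\to0$. Suppose that, near a solution $q(t)$ of $T$, both $W_\varepsilon$ and $W_\varepsilon+\delta\,(D+o(1))$ have trivial monodromy along a given doubled loop. Then $\oint D(q(t))\,dt$ along that loop is locally independent of the initial data.*

*Proof.* The two monodromy maps differ by $\delta(X+o(1))$, where $X$ is, up to sign, the Hamiltonian vector field of this integral. Both maps are the identity, so $X=0$. ∎

**Lemma 3.** *$W$ is a polynomial plus $\alpha q_1^{-2}+\beta q_2^{-2}$. It is even in $q_1$ if $\alpha\neq0$, and in $q_2$ if $\beta\ne0$.*

*Proof.* Let $q^0$ be a generic point of a polar curve of order $k$. The tangent there is not isotropic, and we take it as $x$ axis. Magnification at $q^0$ gives the limit $cy^{-k}$, which has a solution $x=0$, $y\propto t^{2/(k+2)}$. Two-valuedness forces $k=2$.

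Before the limit, one turn around $t=0$ acts by some $\sigma\in G$. Since this action tends to $y\mapsto-y$ in the magnified variables, $\sigma\ne I$ and $\sigma q^0=q^0$. So the polar curve is the mirror of a reflection in $G$, and $W=b(x)y^{-2}+O(1)$.

Now apply Lemma 2 with $D=b'(0)xy^{-2}$, $y^2\propto t$ and $x$ an arbitrary constant. It gives $b'(0)=0$. As $q^0$ is generic, $b$ is constant. ∎

## 4. The leading parts

### 4.1 Vertices and edges

The monomial $u^av^b$ with $a,b\ge2$ has solutions
$$u\propto t^{-(b+1)/(ab-1)},\qquad v\propto t^{-(a+1)/(ab-1)}.$$
If it is two-valued, $ab-1$ divides both $2(a+1)$ and $2(b+1)$. Therefore
$$(a,b)=(2,2)\ \text{ or }\ (3,3).\tag{3}$$

Next let $T$ be a weighted homogeneous polynomial, not a monomial, with weights normalized by $h=m+n+2$. Write $T=u^{h/m}F(z)$ with $z=vu^{-n/m}$, and set
$$g(z)=n\,zF'(z)/F(z)-m-1 .$$
If $d_-<d_+$ are the extreme exponents of $F$, then $g(0)=nd_--m-1$ and $g(\infty)=nd_+-m-1$.

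**Lemma 4.** *If $T$ is two-valued, then $2m,2n$ are integers, $g(0)g(\infty)\ne0$, and the zeros of $g$ are simple. Each zero gives a solution $u\propto t^{-m}$, $v\propto t^{-n}$, with two distinct Fuchs indices $r,\bar r$ satisfying*
$$r+\bar r=m+n+1,\qquad r\bar r=2nzg'(z).$$
*Summing over the zeros,*
$$\sum\frac1{r\bar r}=\frac1{2n}\Big(\frac1{g(\infty)}-\frac1{g(0)}\Big).\tag{4}$$

For $m=n$, (4) is the relation of Maciejewski and Przybylska [11]. The Diophantine use of such relations is classical [4].

*Proof.* At zero energy put $u'/u=m\lambda$ and $v'/v=n\nu\lambda$. The equations become
$$\begin{aligned}
z'&=n\lambda z(\nu-1),\\
\nu'&=-\lambda\nu\,[(m+n+1)(\nu-1)+(1+\nu)g],\\
\lambda'&=\lambda^2[\nu(g+1)+m(\nu-1)].
\end{aligned}$$
This system is regular at $z=0$ and $z=\infty$. The nonconstant rational function $g$ has a zero $z_0\in\mathbb P^1$, which gives the solution $(z,\nu,\lambda)=(z_0,1,-1/t)$.

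Nearby solutions with $z\neq0,\infty$ come from solutions $u,v$, and these return after two turns around $t=0$. By continuity, $2m,2n\in\mathbb Z$ and $\oint\lambda\,dt=-4\pi i$ for all of them.

In the time $\int\lambda\,dt$, the planar flow of $(z,\nu)$ is therefore periodic near its fixed point $(z_0,1)$. Averaging over a period linearizes it, with a diagonalizable linear part. The fixed point is isolated, so neither eigenvalue vanishes. Hence $z_0\ne0,\infty$ and $g'(z_0)\ne0$.

The linearized equations are
$$t\,\delta z'=-nz_0\,\delta\nu,\qquad t\,\delta\nu'=(m+n+1)\,\delta\nu+2g'(z_0)\,\delta z .$$
Their exponents are $r,\bar r$, which are distinct because the matrix is diagonalizable and not scalar. Finally, (4) is the residue theorem for $dz/(zg)$. ∎

Let $\sigma$ be the monodromy of one turn near such a solution.

- If $\sigma=\pm I$, then $m-n$, $r$ and $\bar r$ are integers.
- If $m=n$ and $\sigma$ is a reflection, the solution lies on a coordinate axis, and $r,\bar r\in\frac12+\mathbb Z$.

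Expanding nearby solutions in the initial data also shows that no logarithm may occur at a positive index. Each positive index then carries a free coefficient of a convergent series [1]. We denote these coefficients by $A,B$.

### 4.2 Choice of the weights

*Suppose that $G$ contains a reflection.* If the polynomial part of $W$ has degree $\le2$, then $W$ is in (D). Otherwise let $T$ be its form of top degree $d$, so that $m=n=2/(d-2)$. The reflection exchanges $u$ and $v$ up to sign. Thus either $T\propto(uv)^k$, with $k=2,3$ by (3), or $g(0)=-g(\infty)<0$.

*Suppose that $G\subset\{\pm I\}$.* Then $W$ is a polynomial.

If $W$ is linear in $v$, then $u''=f(u)$ and
$$v=u'\int\frac{E+g(u)}{u'^3}\,du,\tag{5}$$
with $f,g$ as in (T). Since $u^2$ is single valued, $\deg f\le3$ or $\deg f=5$. In the latter case $-I\in G$, so $W$ is even. The absence of a logarithm in (5) at $u=\infty$ is condition (1). Hence $W$ is in (T). The case of $W$ linear in $u$ is equivalent, and the remaining quadratic potentials are in (D).

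We may now assume that $W$ has degree $\ge3$, and degree $\ge2$ in each variable. Consider the faces of its Newton polygon selected by positive weights. If there is only one vertex, the top form is $(uv)^k$ by (3). Otherwise, after exchanging $u,v$ if necessary, (3) shows that some edge joins $(a,d_-)$ to $(a',d_+)$, where
$$d_-\le1,\qquad d_+\ge2,\qquad a'\le1\ \text{ or }\ a'=d_+\in\{2,3\}.$$
The point $(1,1)$ lies strictly below this edge, so we can normalize $h=m+n+2$. Let $T$ be the corresponding leading part. By Lemma 4, $m,n$ are both integers or both half-odd. If $m=n$, then again $g(0)<0<g(\infty)$.

### 4.3 Unequal weights

The lower end of the edge shows that $2/m$ or $(2+n)/m$ is an integer.

If the upper end is diagonal, then $m+n$ is $1$ or $2$, which leaves $(m,n)=(\frac12,\frac32)$. Otherwise $2/n$ or $(2+m)/n$ is an integer. By symmetry we may take $n\ge m+1$. This leaves $(1,2)$, and $n=m+2$ with $m=\frac12,1,2,4$. In every case $d_+=2$.

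Suppose $d_-=1$. For the first two pairs $g(0)=0$, which is excluded. For $n=m+2$, (4) gives $r^2-(2m+3)r-2(m+3)=0$. This has a root strictly between $-2$ and $-1$, so it is excluded too.

Thus $d_-=0$. The sum (4) has at most two terms and equals $1/[(m+1)(2n-m-1)]$. One term must have positive integer indices. Trying the finitely many possibilities gives:

| $(m,n)$ | $r+\bar r$ | sum | values of $r\bar r$ | leading part of |
|---|---|---|---|---|
| $(\frac12,\frac32)$ | 3 | 4/9 | $2,\,-18$ | (O) |
| $(1,2)$ | 4 | 1/4 | $3,\,-12$ | (S), degree 6 |
| $(\frac12,\frac52)$ | 4 | 4/21 | none | |
| $(1,3)$ | 5 | 1/8 | $6,\,-24$ | (mKdV5) |
| $(2,4)$ | 7 | 1/15 | $10,\,-30$ | (S), degree 5 |
| $(2,4)$ | 7 | 1/15 | $12,\,-60$ | (F-VI) |
| $(4,6)$ | 11 | 1/35 | none | |

In the last row $T$ is equivalent to $v^2+u^3$. Both products would then equal $70$, which is impossible.

Each surviving row determines $T$ up to equivalence. Indeed, rescale so that $z_0=1$ and $F(1)=1$. Then $g(1)=0$ and the value of $g'(1)$ fix the quadratic $F$. The leading parts named in the table realize the positive products at $z=\frac23,1,\frac13,1,\frac32$ respectively.

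### 4.4 Equal weights

Let $T$ be homogeneous and not a power of $uv$. By Lemma 4, $d\in\{3,4,6\}$. The sum (4) is positive, so some solution has positive indices. Choose the $x$ axis along it. Its transverse variation obeys $y''=\lambda y/t^2$ with $\lambda=(r-m)(r-m-1)$. The possibilities are
$$d=3:\ \lambda=0,\tfrac34,2,\tfrac{15}4;\qquad d=4:\ \lambda=0,\tfrac34;\qquad d=6:\ \lambda=0 .$$
For $\lambda=\frac34,\frac{15}4$ the monodromy is $y\mapsto-y$, and for $d=6$ it is $x\mapsto-x$. In these cases $W$ has that symmetry, and the axes are those of $q_1,q_2$.

**Case $\lambda=0$.** The only possible mixed term is $cxy^3$ for $d=4$, or $cx^2y^4$ for $d=6$. Take $y=\varepsilon+\dots$. The first correction to $y''$ is proportional to $c/t$, and produces a logarithm unless $c=0$. So $T$ is decoupled.

**Case $d=3$, $\lambda=\frac34$ or $\frac{15}4$.** Here $T=2x^3+\frac\lambda2xy^2$. Its similarity solutions with $y\ne0$ have a variation $t^j$ with $j(j-1)=72/\lambda-6$. For $\lambda=\frac{15}4$, $j$ is irrational. The value $\lambda=\frac34$ gives the leading part of (KK).

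**Case $d=3$, $\lambda=2$.** Here $T=2x^3+xy^2+cy^3$, and
$$\begin{aligned}
x&=t^{-2}-\tfrac1{12}A^2+\tfrac c4A^3t+\cdots,\\
y&=At^{-1}-\tfrac{3c}2A^2+\big(\tfrac1{12}+\tfrac92c^2\big)A^3t+Bt^2+\cdots.
\end{aligned}\tag{6}$$
The condition at index $4$ is $\frac54c(1+27c^2)A^4=0$. Hence $c=0$ or $27c^2=-1$.

**Case $d=4$, $\lambda=\frac34$.** Write $T=\frac12x^4+\frac38x^2y^2+\frac14(\delta+\frac3{16})y^4$. Then
$$x=t^{-1}-\tfrac18A+\tfrac\delta4A^2t+\cdots,\qquad y^2=At^{-1}-2\delta A^2+\cdots.\tag{7}$$
The condition at index $\frac52$ is $\delta^2=1/256$. The value $\delta=\frac1{16}$ gives 1:6:8, and $\delta=-\frac1{16}$ gives 1:12:16.

## 5. The lower order terms

We match $W$, weight by weight from the top, with a translate $W_0$ of a listed potential having the same leading part $T$. By Sections 6 and 7, $W_0$ is two-valued. Let $D$ be the leading part of $W-W_0$. Lemma 2, applied to the scaling (2), shows that **the residue of $D$ along a series solution of $T$ is independent of $A,B$.**

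Terms supplied by the constants of the family or by translations can be absorbed into $W_0$. It therefore suffices to test a complement of these terms at each positive weight. Terms of negative weight are controlled by Lemma 3. When one is present, $W$ is even in the corresponding coordinate, and no translation of that coordinate is needed.

**Decoupled $T$.** Here take for $W_0$ the unmixed terms of the polynomial part of $W$. Use a small loop around the singularity of $x\propto t^{-m}$, with $y=A+Bt+\cdots$ regular. The doubled loop has trivial monodromy for $W_0$, because $x$ or $x^2$ is elliptic or a degeneration of an elliptic function.

The possible mixed monomials have the following residues, up to nonzero factors:

- for $d=3$, $xy$ gives $B$;
- for $d=4$, $x^2y,\ xy^2,\ xy$ give $B,\ A^2,\ A$;
- for $d=6$, $x^4y,\ x^2y^j$ give $B,\ A^j$.

So the polynomial part of $W$ is decoupled.

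If a singular term is present, the associated reflection preserves $T=x^d+cy^d$. It therefore preserves or exchanges the two axes. If it exchanges them, then $d\le4$ and $W$ is in (C). In all other cases $W$ itself is decoupled. A summand of degree $k\ge3$ has singularities $t^{-2/(k-2)}$, so $k\in\{3,4,6\}$, and it is even when $k=6$. This is (D).

**$T=(uv)^k$.** A monomial of $W$ of degree $>k$ in $u$ would produce an edge from $(k,k)$ to some $(a,b)$ with $a>k$. Its weights satisfy $m>n$ and $(k-1)(m+n)=2$. Lemma 4 forces $k=2$ and $(m,n)=(\frac32,\frac12)$. Then $3(a-2)=2-b$, which is impossible. So the polynomial part has degree $\le k$ in each of $u,v$.

Now use the solutions $u=At^{-m}$, $v\propto A^{-1}t^{-m}$. For $k=2$, translations remove the cubic terms, all quadratic terms belong to (E), and the residues exclude $u,v$. For $k=3$ the monodromy is $-I$, so $W$ is even. Its quartic terms belong to (E), and the residues exclude any further $u^2,v^2$. Thus $W$ is in (E).

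**$T=2x^3+\frac38xy^2$.** A translation removes $x^2$. Since $y=At^{-1/2}+\cdots$, the term $y^2$ is excluded. This is (KK).

**$T=2x^3+xy^2+cy^3$.** Translations remove $xy$ and $y^2$. By (6), $\operatorname{Res}x^2=cA^3/2$ and $\operatorname{Res}y=A$. This gives (P) for $c=0$, and (DGR) otherwise.

The other similarity solutions have $\lambda=30,30$ if $c=0$, and $\lambda=20,90$ otherwise. A reflection preserving $T$ must therefore fix the $x$ axis. The only possible singular term is $\beta y^{-2}$, with $c=0$.

**1:6:8 and 1:12:16.** Here $W$ is even in $y$. For 1:6:8, (7) gives $\operatorname{Res}x^3=3A^2/32$, so the cubic terms reduce to a translation. For 1:12:16, they are spanned by $T_x$ and $2x^3+xy^2$. In both cases $\operatorname{Res}y^2=A$ restricts the quadratic terms to $4x^2+y^2$.

If $\alpha=0$, we obtain (1:6:8) or (P). If $\alpha\ne0$, then $W$ is even in $x$, and we obtain (1:6:8) with $\gamma=0$, or (1:12:16).

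**(S).** Put $s_{1,2}=u\pm\sqrt v$, and let $k=5$ or $6$ be the degree of $F$. A basis of the lower order terms is
$$D_{ij}=\frac{s_1^is_2^j-s_1^js_2^i}{s_1-s_2},\qquad i>j\ge0,\quad i+j<k .$$
The $D_{i0}$ belong to the family, and $D_{k-3,1}$ is supplied by a translation of $v$. Near $s_1=\infty$, the separated equations (8) below give
$$s_2=A+Bs_1^{1-k/2}+O(s_1^{2-k}),\qquad dt\propto(s_1-s_2)s_1^{-k/2}\big(1+O(s_1^{1-k})\big)ds_1 .$$
For $k=5$, the remaining term $D_{31}$ has residue proportional to $B$. For $k=6$, the terms $D_{41},D_{32},D_{21}$ have residues proportional to $B,A^3,A$. All are excluded.

**(F-VI) and (mKdV5).** Complete the square: $W=\frac12(v+f(u))^2+k(u)$. Translations bring $f$ to the listed form.

For (F-VI), only $u^2$ remains to be tested. The series $u=t^{-2}+At+Bt^2+\cdots$ gives it the residue $2A$.

For (mKdV5), $u=t^{-1}+At+Bt^2+\frac52A^2t^3+\cdots$. The remaining terms $u^5,u^4,u^3$ have residues $\frac{45}2A^2,\ 4B,\ 3A$. All are excluded.

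**(O).** The monodromy is $-I$, so $W$ is even. A complement of the family is spanned by $u^6,w^2$ in weight $3$, and by $u^4$ in weight $2$. We have $u^2=\frac1{2t}+A+Bt+\cdots$, and $u''=3u^5+2u^2w$ gives $uw=-2A/t+\cdots$. Therefore
$$\operatorname{Res}u^6=\tfrac34B+\tfrac32A^2,\qquad\operatorname{Res}w^2=8A^2,\qquad\operatorname{Res}u^4=A .$$
No nonzero combination is constant. This completes the proof of necessity.

## 6. The cases with separating variables or known solutions

Single-valuedness passes to limits of constants and of initial data. It is thus enough to prove that $x^2,y^2$ are meromorphic on $\mathbb C$ for generic values.

Family (D) is solved by elliptic functions. In (T), $u$ or $u^2$ is elliptic or degenerate, and $v$ obeys a linear equation which is regular wherever $u$ is. At $u=\infty$, (1) and (5) show that $v$ is meromorphic if $\deg f\le3$, and that $uv$ is meromorphic if $\deg f=5$.

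Families (E), (P) and (S) have the Stäckel form $W=(F(s_1)-F(s_2))/(s_1-s_2)$, with the following data.

| | $s_1+s_2$ | $s_1s_2$ | $\pi(s)$ |
|---|---|---|---|
| (E) | $\rho$ | $-Q-\kappa$ | $s^2-\kappa$ |
| (P) | $2x$ | $-y^2$ | $s$ |
| (S) | $2u$ | $u^2-v$ | $1$ |

Here $\kappa=a^2+b^2/4$, and $\pi F$ is a polynomial of degree $\le6$. With $P=\pi(s)(F(s)+Es+K)$, separation gives
$$\sum_j\frac{ds_j}{\sqrt{P(s_j)}}=0,\qquad\sum_j\frac{s_j\,ds_j}{\sqrt{P(s_j)}}\propto dt .\tag{8}$$
This is a Jacobi inversion problem of genus two, so $s_1+s_2$ and $s_1s_2$ are meromorphic.

This settles (P), (S), and (E) with $b=0$. If $b\ne0$ and $\kappa\neq0$, a rotation removes $b$. If $b\ne0$ and $\kappa=0$, we may take $Q\propto u^2$. Then $uv$ and $u^2$ are single valued by passage to the limit, and so is $v^2$.

We also use two published results.

- By [6], $x^2$ and $y^2$ are meromorphic for the general solution of (KK), of (C) with $f$ even, of (1:6:8) with $\alpha=0$, and of (1:12:16).
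- By [7], the following equations, with constant coefficients, have a meromorphic general solution:
$$\begin{aligned}
\text{F-V:}\quad&Y''''=20YY''+10Y'^2-40Y^3+k_1Y+k_0,\\
\text{F-VI:}\quad&Y''''=18YY''+9Y'^2-24Y^3+3aY^2+a^2Y+b .
\end{aligned}$$

In family (F-VI), $u$ obeys the second equation and $v=u''-\frac92u^2$.

For (mKdV5), use the Miura map $Y=(u^2-u')/2$ and put $L=Y''-6Y^2-2aY+b/2$. The equation for $u$ reads $L'+2uL=-c/2$. It implies $L'''=8YL'+4Y'L$, which integrates to F-V for $Y+a/10$. Hence $u=-(L'+c/2)/(2L)$ is meromorphic, and so is $v$.

## 7. Integration of the remaining cases

We use the factorization method [13] in the following form.

**Lemma 5.** *Let $M(t,\lambda)$ be a matrix, polynomial in $\lambda$ and holomorphic near $t=0$, and let $\Psi'=M\Psi$, $\Psi(0)=I$. Suppose that $N'=[M,N]$, with $M-N$ holomorphic for $R<|\lambda|\le\infty$. Define $C$ by $C'=(M-N)|_{\lambda=\infty}C$, $C(0)=I$. Then $C^{-1}\Psi$ is meromorphic for all $t\in\mathbb C$.*

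*Proof.* The matrix $\Psi_-=\Psi e^{-tN(0)}$ obeys $\Psi_-'=(M-N)\Psi_-$, so it is holomorphic at $\infty$ with value $C$. Thus
$$e^{-tN(0)}=(C^{-1}\Psi)^{-1}(C^{-1}\Psi_-)$$
is the normalized Birkhoff factorization on a large circle. The associated Toeplitz operator is Fredholm, entire in $t$, and invertible at $t=0$. By the analytic Fredholm theorem, the factors are meromorphic in $t$. ∎

### 7.1 Integration of (C) and (1:6:8) with a matrix equation

The autonomous matrix second Painlevé equation is
$$Q''=2Q^3+2cQ+bI.\tag{9}$$
With Pauli matrices acting on a second tensor factor, it satisfies Lemma 5 for
$$M=\lambda\sigma_3+Q\sigma_1,\qquad N=M+\frac{Q'\sigma_3\sigma_1-(Q^2+c)\sigma_3}{2\lambda}+\frac{b\sigma_1}{4\lambda^2}.$$
Here $C=I$, so $Q$ is meromorphic. Take
$$Q=\begin{pmatrix}X&n_+\\n_-&X\end{pmatrix},\qquad\ell=\tfrac12(n_-n_+'-n_+n_-')=\text{const}.$$

With $x=X$ and $y^2=n_+n_-$, one finds
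$$x''=2x^3+6xy^2+2cx+b,\qquad y''=2y^3+6x^2y+2cy-\ell^2y^{-3}.$$
Up to equivalence, this is the generic member of (C) with $\alpha=0$, and all its solutions arise in this way. This reduction is that of [3].

A second map gives (1:6:8) with $\gamma=0$. For the polynomial potentials, a link between 1:6:1 and 1:6:8 was found in [12]. Put
$$P=Q'-Q^2-c=\begin{pmatrix}p&p_+\\p_-&p\end{pmatrix},\qquad\text{so that}\quad P'=b-QP-PQ .$$
With $\Delta=\det P$ and $w=n_+/p_+$, define
$$R=X+pw,\qquad\xi=w^2\Delta+bw,\qquad\eta=2w\Delta+b .$$
Then $\eta^2-4\xi\Delta=b^2$. From $w'=1+4Xw+2pw^2$ and $\Delta'=2bp-4X\Delta$, we get
$$R'=R^2+\xi+2p+c,\quad\xi'=4R\xi+\eta,\quad\eta'=2\Delta+4p\xi,\quad p'=\eta-2Rp-2\ell .$$
Now set
$$x^2=4\xi,\qquad y^2=8(R^2-\xi+p+c).$$
It follows that $x'=2Rx+2\eta/x$ and $y'=Ry-8\ell/y$, and then
$$x''=\big(2x^2+\tfrac34y^2-4c\big)x-\frac{4b^2}{x^3},\qquad y''=\big(\tfrac34x^2+\tfrac14y^2-c\big)y-\frac{64\ell^2}{y^3}.$$
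This is (1:6:8) with $\gamma=0$ and arbitrary $\omega,\alpha,\beta$.

Generic initial data determine in turn $R,\xi,\eta,p,\Delta,w$, and then $Q,P$ once we fix $p_+=1$. So the general solution is reached, and $x^2,y^2$ are meromorphic.

### 7.2 Integration of the octic case with a Lax pair

For (O), define
$$\theta=u^2+2a,\qquad S=2uw+3u^4+8au^2+b,\qquad\Lambda=uw'-u'w,$$
$$\mu=u'^2-u^6-u^3w-4au^4-2auw-bu^2-c/2 .$$
The equations of motion are
$$u''=Su+2aw,\qquad w''=Sw-4u\mu .$$
They imply $\Lambda'=-4u^2\mu-2aw^2$ and $\mu'=-\theta\Lambda$. From these relations one checks that
$$K=\Lambda^2-4\mu^2+4a\big(w'^2-Sw^2+4uw\mu+uw^3+2u^4w^2+4au^2w^2\big)$$
is a first integral. It is quartic in the momenta and independent of $H$.

Next put
$$\xi=u'+\theta u+\tfrac12w,\quad\eta=2u\xi+b-4a^2,\quad h=\eta+2u\xi,\quad\Gamma=\Lambda-2\mu-4a\eta .$$
Differentiation gives
$$\xi'-\theta\xi=\eta u+\tfrac12(w'+\theta w),\qquad\eta'=2\xi^2+\Lambda-\tfrac12w^2+2u^2\eta ,$$
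and then, with $\partial=d/dt$,
$$(\partial+\theta)^2u=hu+4a\xi,\qquad(\partial-\theta)^2\xi=h\xi+\Gamma u,\qquad\Gamma'=2u^2\Gamma-8a\xi^2 .$$
Let $\Phi=\exp\int\theta\,dt$, and set $\varphi=\Phi u$, $\chi=\xi/\Phi$, $f=4a\Phi^2$, $g=\Gamma/\Phi^2$. The system becomes
$$\begin{gathered}
\varphi''=h\varphi+f\chi,\qquad\chi''=h\chi+g\varphi,\qquad(h-4\varphi\chi)'=0,\\
f'=4af+8a\varphi^2,\qquad g'=-4ag-8a\chi^2 .
\end{gathered}\tag{10}$$

Consider the spectral problem
$$\psi_1''=(h+\lambda)\psi_1+f\psi_2,\qquad\psi_2''=(h-\lambda)\psi_2+g\psi_1 .\tag{11}$$
It is of Hirota-Satsuma type; see [2] for the use of that hierarchy in the quartic cases. The function
$$J=(\chi\psi_1'-\chi'\psi_1+\varphi\psi_2'-\varphi'\psi_2)/\lambda$$
obeys $J'=\chi\psi_1-\varphi\psi_2$. We claim that the map
$$\begin{aligned}
\hat\psi_1&=\lambda\psi_1+f\psi_2-4a\psi_1'+8a\varphi J,\\
\hat\psi_2&=-\lambda\psi_2+g\psi_1+4a\psi_2'+8a\chi J
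\end{aligned}\tag{12}$$
preserves the solutions of (11). With $e=f'-4af-8a\varphi^2$, the defect in the first equation is
$$-4a(h-4\varphi\chi)'\psi_1+2e\psi_2'+e'\psi_2 .$$
With $\tilde e=g'+4ag+8a\chi^2$, the defect in the second is
$$4a(h-4\varphi\chi)'\psi_2+2\tilde e\psi_1'+\tilde e'\psi_1 .$$
Both vanish by (10). Let $M$ and $L$ be the matrices of (11) and (12) acting on $(\psi_1,\psi_2,\psi_1',\psi_2')$. They form a Lax pair, $L'=[M,L]$, rational in $\lambda$.

It remains to construct the matrix $N$ of Lemma 5. Assume $a\ne0$. System (11) has four formal solutions, unique up to constant series:
$$e^{kt}\big((1,0)+O(1/k)\big)\ \text{ with }k^2=\lambda,\qquad e^{kt}\big((0,1)+O(1/k)\big)\ \text{ with }k^2=-\lambda .$$
They are eigenvectors of (12), with the four distinct eigenvalues $\lambda-4ak+O(1)$ and $-\lambda+4ak+O(1)$. The associated projections $\Pi_k$ are thus the spectral projections of $L$, and they converge for large $\lambda$.

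The matrix $N=\sum k\,\Pi_k$ is single valued in $\lambda$ and obeys $N'=[M,N]$. Let $Y$ be the formal solution matrix with the exponentials removed. Then
$$M-N=Y'Y^{-1},\qquad Y=\operatorname{diag}(1,1,\sqrt\lambda,\sqrt\lambda)\,\big(Y_0+O(\lambda^{-1/2})\big),$$
where $Y_0$ is constant and invertible. So $M-N$ is holomorphic at $\infty$, where only its lower left $2\times2$ block can be nonzero.

The first two rows of $C^{-1}\Psi$ are therefore those of $\Psi$. By Lemma 5, all solutions of (11) are meromorphic. Taking $\lambda=0$ shows that $\varphi,\chi$ are meromorphic, hence so are $h$ and $f=(\varphi''-h\varphi)/\chi$. Finally,
$$u^2=4a\varphi^2/f,\qquad uw=2\varphi\chi-(u^2)'-2\theta u^2 .$$
Thus $u^2,uv,v^2$ are meromorphic, and (O) has the PP.

### 7.3 The complex cubic case

The algebraic integrability of the DGR system and of a deformation of it is the subject of [14]. We give a direct proof of the meromorphy needed here.

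After renaming $3cy$ as $y$, the equations are
$$x''=6x^2-3y^2+\gamma,\qquad y''=2xy+y^2 .$$
With $p=x'$ and $q=y'$, they conserve $E=\frac12(p^2-3q^2)-2x^3+3xy^2+y^3-\gamma x$ and
$$\begin{aligned}
K={}&pq^3-6x^2yq^2+3xy^2pq+(2x^3-p^2)y^3-\tfrac32q^4+6xy^2q^2-3y^3pq\\
&+\tfrac32x^2y^4+3y^3q^2-3xy^5-\tfrac52y^6\\
&+\gamma(ypq-xq^2-x^2y^2-yq^2+xy^3+2y^4)-\tfrac12\gamma^2y^2 .
\end{aligned}$$

Give $z=(x,y,p,q,\gamma)$ the weights $w_i=2,2,3,3,4$, and put $\|z\|=\max|z_i|^{1/w_i}$. For the solution starting at $z$, define
$$\tau(t;z)=\exp\Big(-\int_0^t(t-s)\,x(s)\,ds\Big).$$
Let $\varrho(z)$ be the supremum of the radii of the $t$-discs on which $\tau$ is holomorphic, jointly with the initial data near $z$. This function is positive, lower semicontinuous and homogeneous of weight $-1$. By Hartogs' theorem, $-\log\varrho$ is plurisubharmonic, the value $-\infty$ being allowed.

The equations express $x$, then $y^2$, then $y$ rationally in $\tau$ and its derivatives. So the solution is meromorphic for $|t|<\varrho(z)$, and we must show $\varrho\equiv\infty$.

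The functions $\tau(t+s;z)$ and $\tau(s;z(t))$ differ by the exponential of an affine function of $s$. At regular times with $|t|<\varrho(z)$, this gives:

- **(a)** $|\varrho(z(t))-\varrho(z)|\le|t|$;
- **(b)** if $\varrho(z)<\infty$, there is a fixed $t_0$ with $|t_0|=\varrho(z)$ such that $\varrho(z(t))\le|t-t_0|$.

*Step 1: rational solutions.* For $\gamma=0$ there are three similarity solutions,
$$t^2(x,y)=(1,0),\quad(2,2),\quad(9,-12).$$
Call their values at $t=1$ respectively $b_1,b_2,b_9$. By (b), scaling and semicontinuity, a meromorphic solution has $\varrho=\infty$ if at each pole it is asymptotic to a similarity solution with $\varrho=\infty$.

At $b_1$ the positive indices are $1,4,6$. The condition at $4$ is the one following (6), which does not involve $\gamma$. The condition at $6$ follows from conservation of energy. So the convergent Laurent series covers all nearby initial data, on discs which become arbitrarily large as the data approach $b_1$. In it, $x-(t-t_0)^{-2}$ is holomorphic. Hence $\varrho(b_1)=\infty$.

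Substitution verifies two families of solutions with $\gamma=0$ and $x=-(\log\tau)''$:
$$\tau=t^2-\varepsilon,\quad y=\frac2\tau;\qquad\qquad\tau=t^2(t^7-\varepsilon),\quad y=-\frac{12t^7+2\varepsilon}{\tau}.\tag{13}$$
For $\varepsilon\ne0$, the first has only poles of type $b_1$, so it has $\varrho=\infty$. The maximum principle in $\varepsilon$ then gives $\varrho(b_2)=\infty$. The second has poles of types $b_1$ and $b_2$. The same argument gives $\varrho=\infty$ on it and at $b_9$.

*Step 2: the cone $Z=\{\gamma=E=K=0\}$.* It contains the closures $Z_1,Z_2$ of the families (13). Its section by $y=0$ is
$$q^3(2p-3q)=0,\qquad p^2-3q^2=4x^3,$$
which consists of the origin and two scaling orbits. So $Z$ has pure dimension two, and each component contains one of these orbits.

The orbit with $q\ne0$ consists of smooth points of $Z$ and lies in $Z_2$. The other is the orbit of $b_1$. Near $b_1$, on $\gamma=E=0$, the integral $K$ is a cubic form in $(A^4,B)$, since it has weight $12$. The components $Z_1$ and $Z_2$ give two distinct roots of this form.

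The first root is double, because $dE\wedge dK=0$ along $Z_1$. To see this, take $t=0$ in the first family, where $p=q=0$. There the derivatives in $p,q$ vanish by parity, and by Euler's relation both gradients annihilate $(x,y)\neq0$.

Hence $Z=Z_1\cup Z_2$. The points of $Z$ outside the two families form an invariant set of dimension at most one, so they are zero or lie on similarity solutions. Every solution in $Z$ therefore has $\varrho=\infty$ and tends to zero as $t\to\infty$.

*Step 3: arbitrary levels.* Fix a level set $\mathcal F$ of $(\gamma,E,K)$. Its large points, rescaled to norm one, approach $Z$. By Step 2 and compactness, $\|z\|\varrho(z)\to\infty$ as $z\to\infty$ on $\mathcal F$. Also there is a constant $R$ such that every large $z\in\mathcal F$ has a time $|t|\le R/\|z\|$ with $\|z(t)\|\le\|z\|/2$.

Choose $r$ so large that this halving applies, with $\varrho(z)>R/\|z\|$, whenever $\|z\|>r$. Enlarge it so that $\varrho\ge3R/r$ on $\mathcal F\cap\{\|z\|\le r\}$. Repeated halving brings any point into this set in a total time at most $2R/r$. By (a), $\varrho\ge R/r$ on all of $\mathcal F$. By (b), $\varrho=\infty$.

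This completes the proof of the theorem. ∎

## 8. Conclusion and open problems

For complex rational potentials without isotropic poles, the Painlevé property is characterized by the thirteen families of Section 2. The seven Hénon-Heiles cases all have a reflection symmetry. Without that symmetry, the Newton polygon allows unequal weights, and these lead to the families (S), (F-VI), (mKdV5) and (O).

Three questions are not settled here.

1. Potentials with poles along isotropic lines remain to be classified. They require the edges of the Newton polygon which have a negative weight.
2. We have not found separating variables for (O), nor written its solution in theta functions.
3. It would be useful to know whether (O) has a time dependent extension with the Painlevé property.
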